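\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prte}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{defi}[thrm]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}

\title{Adaptive estimation of Gaussian fields from one realization, without spectral conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian field is observed once, at $N$ sites. We estimate its law by a model selection procedure whose oracle inequality has universal constants and holds for every nondegenerate Gaussian target. If the precision or the covariance matrix of a model is a polynomial of degree $r$ in $D$ parameters, its variance term is $D\log(2r)$. This term involves neither $N$ nor any eigenvalue, and the matrices need not commute. With $H$ latent variables it becomes $D\log[2r(1+(N+H)/D)]$. Neither order can be improved in general. The loss is the Kullback divergence truncated in each direction, and some truncation is necessary. For Gaussian Markov random fields, the procedure reduces to convex optimization, does not require a torus, and is minimax adaptive uniformly up to criticality. The proof rests on a dimension-free deviation inequality for Gaussian chaos indexed by resolvents.

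\medskip\noindent
\textbf{Keywords:} Gaussian field, Gaussian Markov random field, latent field, model selection, oracle inequality, minimax rate, Gaussian chaos.
\end{abstract}

\section{Introduction}

Spatial data usually consist of a single realization of a field. We model it as a Gaussian vector $X\in\R^N$ with unknown law $P_*$. We ask how well $P_*$ can be estimated by selecting among parametric models, such as Gaussian Markov random fields (GMRFs) with growing neighborhoods, spatial autoregressions, or hierarchical models.

Verzelen \cite{V} proved an oracle inequality for $n\ge1$ copies of a stationary field on the $p\times p$ torus, by penalizing conditional least squares. A neighborhood with $d_m$ parameters contributes the variance term
\[
\rho_1^2\,\varphi_{\max}(\Sigma)\,\frac{d_m}{np^2}.
\]
Here $\varphi_{\max}(\Sigma)$ is the largest eigenvalue of the covariance, and $\rho_1$ is an imposed bound on the spectrum of the normalized precision matrix. This unknown quantity also enters the penalty, and it diverges when the field approaches criticality, that is, when the precision matrix becomes singular. Section 7 of \cite{V} leaves four issues open: adaptation to the extreme eigenvalues, nonasymptotic bounds for selection based on the likelihood, windows that are not tori, and latent GMRFs.

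Other approaches have their own restrictions. Minimum complexity estimators \cite{BaCo} allow dependence, but pay for the range and the mesh of a discretization. The $\rho$-estimators of \cite{BBS,BB} need no compactness, but are built for independent observations. They apply when all candidate matrices share an eigenbasis, as on the torus, with bounds that carry a logarithm of the number of observations \cite{BC,Chen}. Devroye, Mehrabian and Reddad \cite{DMR} show that the total variation rate for a graphical model with edge set $\mathcal E$ is $1\wedge\sqrt{(N+|\mathcal E|)/n}$. This needs no spectral condition, but is informative only for $n\gtrsim N+|\mathcal E|$. For one sample of an Ising model with $D$ linear parameters, Dagan \emph{et al.} \cite{DDDK} obtain a squared Frobenius error of order $D\log N$, with a constant that is exponential in a bound on the interactions.

We show that for Gaussian fields no spectral bound, independence or replication is needed.

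\subsection{Loss functions}

A nondegenerate Gaussian law $P$ has mean $\mu_P$, covariance $\Sigma_P$ and precision $K_P=\Sigma_P^{-1}$. Given $P$ and $Q$, let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $K_Q\Sigma_P$. Our main loss is
\[
h^2(P,Q):=\sum_{i=1}^N\Big(\frac{\lambda_i-1}{\lambda_i+1}\Big)^2+(\mu_P-\mu_Q)^\top(\Sigma_P+\Sigma_Q)^{-1}(\mu_P-\mu_Q).
\]
It is symmetric and affine invariant. After at most $9h^2$ linear coordinates are discarded, the Kullback divergences between $P$ and $Q$ are at most $9h^2/4$ (Proposition \ref{loss}).

The second loss concerns kriging on the observed realization. Under $P$, the $i$th entry of $K_P(X-\mu_P)$ is the leave-one-out kriging residual at site $i$, divided by the kriging variance. We set
\[
l(P,Q):=\delta^\top(K_P+K_Q)^{-1}\delta,\qquad \delta:=K_Q(X-\mu_Q)-K_P(X-\mu_P).
\]
The bias is measured by
\[
\cW^2(P,Q):=\sum_{i=1}^N(\sqrt{\lambda_i}-1)^2+(\mu_P-\mu_Q)^\top K_Q(\mu_P-\mu_Q),
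\]
the squared Wasserstein distance for the norm defined by $K_Q$. Since $\log\lambda\le2(\sqrt\lambda-1)$, we have $\cW^2(P,Q)\le2\KL(P,Q)$, where $\KL(P,Q)=\int\log(dP/dQ)\,dP$.

\subsection{Risk bounds and adaptation}

Consider models $S_m$ with $D_m$ parameters, whose precision or covariance matrices are polynomials of bounded degree in these parameters. Suppose for simplicity that there is one model per dimension. Our main result gives an estimator such that, for every $P_*$,
\begin{equation}\label{intro}
\E\big[h^2(P_*,\widehat P)+l(P_*,\widehat P)\big]\le L\inf_m\Big[\inf_{P\in S_m}\KL(P_*,P)+D_m\Big],
\end{equation}
where $L$ depends only on the degree. To our knowledge, this is new even for a single linear space of precision matrices that contains the truth. In that case the maximum likelihood estimator may already fail to exist. Latent models satisfy (\ref{intro}) with an additional logarithm.

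The procedure is defined in Section \ref{procedure} and the oracle inequality is stated in Section \ref{main}. Section \ref{fields} treats windows of $\Z^d$ and latent GMRFs. Section \ref{comments} justifies the choice of $h$ and $\cW$, and Section \ref{minimax} gives matching lower bounds. A discussion follows in Section \ref{discussion}. The proofs are in Section \ref{proofs}.

\subsection{Some notations}

We write $|\cdot|$ for the Euclidean norm, $|x|_K^2=x^\top Kx$, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For a random variable, $\|Y\|_s=(\E|Y|^s)^{1/s}$. The matrix $K\wedge\rho$ is obtained by replacing each eigenvalue $\lambda$ of $K$ by $\min(\lambda,\rho)$. The letter $g$ denotes a standard Gaussian vector of $\R^N$. Constants $c,L>0$ may change from line to line, and are universal unless a dependency is indicated. We use the convention $0/0=0$.

\section{Model selection procedure}\label{procedure}

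\subsection{Collection of models}

\begin{defi}\label{models}
Let $D,r\ge1$ be integers and let $S$ be a nonempty set of nondegenerate Gaussian laws on $\R^N$.

(a) $S$ is a \emph{polynomial model} if the range of some polynomial map of degree at most $r$ on $\R^D$ contains either all the pairs $(K_P,K_P\mu_P)$, $P\in S$, or all the pairs $(\Sigma_P,\mu_P)$, $P\in S$. Its complexity is
\[
\cD(S):=D\log(2r).
\]

(b) $S$ is a \emph{latent model} if there is a polynomial map $\theta\mapsto(K_Z,b_Z,A,\nu,V)$ of degree at most $r$ on $\R^D$ such that every $P\in S$ is, for some $\theta$ with $K_Z\succ0$ and $V\succeq0$, the law of $AZ+\varepsilon$. Here $Z\sim\cN(K_Z^{-1}b_Z,K_Z^{-1})$ takes values in $\R^H$ and is independent of $\varepsilon\sim\cN(\nu,V)$. Its complexity is
\[
\cD(S):=D\log\Big[2r\Big(1+\frac{N+H}{D}\Big)\Big].
\]
\end{defi}

The parameters need not be bounded or identifiable. Centered GMRFs, stationary or not, and variance component models have degree one. Adding a linear trend to a GMRF gives degree two. Moving average fields, factor models and separable covariances also have degree two. Centered simultaneous autoregressions and linear structural equation models with independent errors have degree at most three.

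We fix a countable collection $(S_m)_{m\in\cM}$ of such models, and weights $\Delta_m\ge0$ with $\sum_me^{-\Delta_m}\le1$.

\subsection{Estimation by a modified likelihood ratio}

Twice the log-likelihood ratio of $Q$ to $P$ is $|X-\mu_P|_{K_P}^2-|X-\mu_Q|_{K_Q}^2+\sum_i\log\lambda_i$. The last sum lets a candidate gain an unlimited amount by overfitting one direction. We replace $\log\lambda$ by the bounded function $2(\lambda-1)/(\lambda+1)$ and define
\[
T(P,Q):=|X-\mu_P|_{K_P}^2-|X-\mu_Q|_{K_Q}^2+2N-4\tr\big[K_P(K_P+K_Q)^{-1}\big].
\]
Note that $T(P,Q)=-T(Q,P)$. We combine these comparisons by the min--max scheme of $\rho$-estimation \cite{BBS,BB}. Given a penalty $\pen:\cM\to\R_+$, set for $P\in S_m$
\[
\Upsilon(P,m):=\sup_{m'\in\cM,\ Q\in S_{m'}}\big[T(P,Q)-\pen(m')\big]+\pen(m).
\]
This criterion is nonnegative and finite. The estimator is any measurable pair $(\widehat P,\widehat m)$ with $\widehat P\in S_{\widehat m}$ and
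\[
\Upsilon(\widehat P,\widehat m)\le\inf_{m\in\cM,\ P\in S_m}\Upsilon(P,m)+1.
\]
Such a pair can be chosen in countable dense subsets of the models, by continuity of $T$ and $\Upsilon$.

The statistic $T$ is convex in $(K_P,K_P\mu_P)$ and concave in $(K_Q,K_Q\mu_Q)$, because $(K,y)\mapsto y^\top K^{-1}y$ is convex. For finitely many GMRF models, the procedure therefore involves only convex optimization problems.

\section{Main result}\label{main}

\begin{thrm}\label{oracle}
There is a universal constant $L_0\ge1$ with the following property. If
\begin{equation}\label{pen}
\pen(m)\ge L_0\big[\cD(S_m)+\Delta_m\big]\qquad\text{for all }m\in\cM,
\end{equation}
then for every nondegenerate Gaussian law $P_*$ and one observation $X\sim P_*$,
\[
\E\big[h^2(P_*,\widehat P)+l(P_*,\widehat P)\big]\le\inf_{m\in\cM}\Big[66\inf_{P\in S_m}\cW^2(P_*,P)+6\pen(m)\Big]+6L_0+3.
\]
\end{thrm}

From now on we take equality in (\ref{pen}). The last two terms can be absorbed in the penalty, since $\cD(S_m)\ge\log2$.

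\medskip\noindent
\textbf{Remark 1.} The penalty contains no unknown quantity. On the torus, the procedure requires neither $\varphi_{\max}(\Sigma)$ nor $\rho_1$, and the bound does not use the diagonal dominance assumed in parts of \cite{V}.

\medskip\noindent
\textbf{Remark 2.} With $n$ independent copies, apply the theorem to the laws $P^{\otimes n}$. Polynomial models keep their complexity, while $h^2$ and $\cW^2$ are multiplied by $n$. For such models and every $n\ge1$,
\[
\E\,h^2(P_*,\widehat P)\le L\inf_m\Big[\inf_{P\in S_m}\cW^2(P_*,P)+\frac{\cD(S_m)+\Delta_m}{n}\Big].
\]
A graphical model thus has risk at most $L(N+|\mathcal E|)/n$. Selecting among all graphs gives $L(N+|\mathcal E|\log N)/n$. By Proposition \ref{loss}, this contains the total variation upper bounds of \cite{DMR} for Gaussian models. For a known graph, the risk per site is already small when $n$ is a large multiple of one plus the average degree.

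\medskip
The theorem and Proposition \ref{loss} give a bound in Frobenius norm. Let $K_*$ and $\widehat K$ be the precision matrices of $P_*$ and $\widehat P$.

\begin{cor}
If $K_*\preceq\rho I$, then
\[
\E\|\widehat K\wedge\rho-K_*\|_F^2\le L\rho^2\inf_m\Big[\inf_{P\in S_m}\cW^2(P_*,P)+\cD(S_m)+\Delta_m\Big].
\]
\end{cor}

The corresponding bound of \cite[Corollary 3.2]{V} is multiplied by the condition number of $\Sigma$. Here $K_*$ may be arbitrarily close to singular.

\section{Stationary fields beyond the torus}\label{fields}

\subsection{Windows of $\Z^d$}\label{window}

Let $\Lambda\subset\overline\Lambda$ be finite subsets of $\Z^d$, of any shape, and put $\partial=\overline\Lambda\setminus\Lambda$. We observe a nondegenerate Gaussian field on $\overline\Lambda$. We estimate $P_*^\partial$, the joint law of $X_\Lambda$ given the frame $X_\partial$.

A neighborhood is a symmetric set $m\subset\Z^d\setminus\{0\}$ with $\Lambda+m\subset\overline\Lambda$. Let $\mathcal Q_m$ be the set of nonzero, nonnegative, even trigonometric polynomials
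\[
q(\omega)=\sum_{k\in m\cup\{0\}}q_ke^{ik\cdot\omega}.
\]
They have $D_m=1+|m|/2$ free coefficients. The GMRF with interaction $q$ has the conditional law $P_q^\partial$ given by
\[
K=(q_{a-b})_{a,b\in\Lambda},\qquad K\mu=-\Big(\sum_{b\in\partial}q_{a-b}X_b\Big)_{a\in\Lambda}.
\]
Given $X_\partial$, these laws form a polynomial model of degree one. For a nested collection we may take $\Delta_m=D_m$. Applying Theorem \ref{oracle} conditionally on $X_\partial$ and integrating gives the following result.

\begin{cor}\label{corwindow}
For any nested collection of neighborhoods,
\[
\E\big[h^2(P_*^\partial,\widehat P)+l(P_*^\partial,\widehat P)\big]\le L\inf_m\Big[\inf_{q\in\mathcal Q_m}\E\KL(P_*^\partial,P_q^\partial)+D_m\Big].
\]
\end{cor}

If the field is a GMRF whose neighborhood $m$ is in the collection, the risk is at most $LD_m$. There is no edge term, the boundary condition is arbitrary, and $q$ may vanish, as for massless and intrinsic fields.

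\subsection{Latent fields}

Let $Z$ be a GMRF with interaction in $\mathcal Q_m$ on $H$ sites, with periodic or zero boundary conditions. Let $S_m$ be the set of laws of
\[
X=AZ+F\beta+\tau g,\qquad\beta\in\R^k,\quad\tau>0.
\]
Here $F$ is a matrix of covariates, and $A$ is any known matrix, which may encode missing sites, interpolation or blurring. This is a latent model of degree one with $D'_m=D_m+k+1$ parameters, $\tau^2$ being one of them. Theorem \ref{oracle} gives the following.

\begin{cor}
For any nested collection of neighborhoods and any $P_*$,
\[
\E\,h^2(P_*,\widehat P)\le L\inf_m\Big[\inf_{P\in S_m}\KL(P_*,P)+D'_m\log\Big(e+\frac{N+H}{D'_m}\Big)\Big].
\]
\end{cor}

\section{Comments on the loss functions}\label{comments}

We first relate $h$ to more usual distances.

\begin{prte}\label{loss}
Let $h=h(P,Q)$.

(i) There is a linear map $\Pi$ of rank at least $N-9h^2$ such that the images of $P$ and $Q$ satisfy $\KL(\Pi P,\Pi Q)+\KL(\Pi Q,\Pi P)\le9h^2/4$. The total variation distance between $P$ and $Q$ is at most $3h$.

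(ii) For all $\rho>0$, $\|K_P\wedge\rho-K_Q\wedge\rho\|_F\le8\rho h$. The same bound holds for the covariance matrices.
\end{prte}

The next result shows that in Theorem \ref{oracle} the loss cannot be replaced by a Kullback divergence, and the bias cannot be replaced by $h^2$.

\begin{prte}\label{impossible}
(i) Over the centered Gaussian laws on $\R^2$, a model with $D=3$ and $r=1$, every estimator has infinite maximal risk for both $\KL(P_*,\widehat P)$ and $\KL(\widehat P,P_*)$.

(ii) Let $N\ge16$. For every estimator there is a law $P_*$ such that
\[
\inf_{\theta>0}h^2(P_*,\cN(0,\theta I))\le1\quad\text{and}\quad\E\,h^2(P_*,\widehat P)\ge cN.
\]
\end{prte}

\section{Minimax rates}\label{minimax}

In this section, risks refer to the loss $h^2$ and to one observation.

\subsection{Sharpness of the complexities}

\begin{prte}\label{sharp}
(i) For all $D,r\ge1$, some polynomial model with these parameters has minimax risk at least $c\,\cD(S)$.

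(ii) For all even $D$ and all $j\ge1$, some latent model with $r=1$, $N=jD/2$ and $H=2^jN$ has minimax risk at least $c\,\cD(S)$.
\end{prte}

Thus a fully observed GMRF with two linear parameters has bounded minimax risk, while a latent one can have an arbitrarily large minimax risk.

\subsection{Adapting to the neighborhood and to the smoothness}

In the setting of Section \ref{window}, take $\overline\Lambda=\{1,\dots,4p\}^d$ and $\Lambda=\{p+1,\dots,3p\}^d$, so that $N=(2p)^d$. Use the neighborhoods $m_j=\{k:0<|k|_\infty\le j\}$ for $0\le j\le p$.

Let $\mathcal G_j$ be the class of centered stationary fields on $\Z^d$ with an integrable spectral density $1/q$, $q\in\mathcal Q_{m_j}$. Let $\mathcal G_j(\alpha,M)$ be the class with integrable spectral densities $e^u/q$, where $q\in\mathcal Q_{m_j}$ and $u$ is even, periodic, and has H\"older norm $\|u\|_{C^\alpha}\le M$. Densities refer to the normalized Lebesgue measure. The covariance eigenvalues are not bounded on these classes.

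\begin{prte}\label{adapt}
(i) For every $j\le p$, the minimax risk over $\mathcal G_j$ is at least $c(d)D_{m_j}$, and the maximal risk of $\widehat P$ is at most $LD_{m_j}$.

(ii) Let $\alpha,M>0$ and $j\ge0$. For large $p$, the minimax risk over $\mathcal G_j(\alpha,M)$ and the maximal risk of $\widehat P$, divided by $N$, are both of order $N^{-2\alpha/(2\alpha+d)}$. The constants and the threshold on $p$ depend only on $(\alpha,M,j,d)$.
\end{prte}

One estimator attains all these rates, without a logarithmic loss and uniformly up to criticality.

\section{Discussion}\label{discussion}

\subsection{Comparison with maximum likelihood estimation}

Take a single polynomial model that is convex in $(K,K\mu)$. The concave function $T(P,\cdot)$ vanishes at $P$, where it has the same derivative as twice the log-likelihood. A maximum likelihood estimator therefore has $\Upsilon=0$. Hence Theorem \ref{oracle} bounds its loss on the event where it exists. Existence is a delicate matter for small samples; see \cite{Ber}. Our estimator is always defined, and its bound does not deteriorate below the existence threshold.

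\subsection{Concluding remarks}

We have not computed $L_0$, and a practical penalty would need calibration. For covariance, nonlinear and latent models, the optimization is in general not convex. On a window, Corollary \ref{corwindow} concerns the law given the frame. We do not treat the marginal laws of GMRFs on the whole of $\Z^d$ as a model, because they involve infinitely many latent variables. Finally, $l$ measures kriging on the observed realization and not on an independent copy.

\section{Proofs}\label{proofs}

\subsection{A concentration inequality}

For a symmetric matrix $B\succeq-\frac34I$ and a vector $b$, put
\[
R:=B(I+B)^{-1},\qquad v:=(I+B)^{-1}b.
\]

\begin{thrm}\label{chaos}
Let $(B,b)$ range over one of the following families.

(a) The values with $B\succeq-\frac34I$ of a polynomial map of degree at most $r$ on $\R^D$. Put $\cD=D\log(2r)$.

(b) The pairs $(\frac34(\Sigma_P-I),\mu_P)$ for $P$ in a latent model $S$. Put $\cD=\cD(S)$.

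For all $\eta\in(0,1)$ and $t>0$, with probability at least $1-e^{-t}$, every member of the family satisfies
\[
|g^\top Rg-\tr R|+|g^\top v|\le\eta\big(\|R\|_F^2+|v|^2\big)+L(\eta)(\cD+t).
\]
\end{thrm}

We first treat solutions of a linear system of size $M$, at the price of a factor $\log(1+M/D)$. In case (a), a random projection then makes $M$ proportional to the size of $\|R\|_F^2$ under consideration, which removes $N$.

Several ingredients are classical. Suprema are compared with high moments through dimension counts in \cite{Bar}; see \cite{AP,ZK} for norming sets and coverings of varieties. The projection is a sketch of a ridge regression, as in \cite{ACW}. The combination of decoupling with a self-bounding inequality follows \cite{KMR}.

We use two known facts. First, for a bounded family of real or complex matrices with $G^\top=G$, and $g'$ an independent copy of $g$,
\begin{equation}\label{dec}
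\big\|\sup_G|g^\top Gg-\tr G|\big\|_s\le2\big\|\sup_G|g^\top Gg'|\big\|_s,\qquad s\ge1.
\end{equation}
This follows from Jensen's inequality and $g^\top Gg-g'^\top Gg'=(g+g')^\top G(g-g')$. Second, by \cite[Theorem 4]{KoLo}, the empirical covariance $\widehat\Sigma$ of $M$ independent $\cN(0,\Sigma)$ vectors satisfies
\begin{equation}\label{cov}
\E\|\widehat\Sigma-\Sigma\|\le L\sqrt{k/M}\qquad\text{if }\|\Sigma\|\le1\text{ and }\tr\Sigma\le k\le M.
\end{equation}

\begin{lemma}\label{alg}
Let $A(\theta)\in\R^{M\times M}$, $a(\theta)\in\R^M$, $A'(\theta)\in\R^{N\times M}$ and $a'(\theta)\in\R^N$ be polynomials of degree at most $r$ in $\theta\in\R^D$. On the set $\mathcal U=\{\det A\ne0\}$, put $w=a'+A'A^{-1}a$. For every integer $s\ge D\log[er(1+M/D)]$,
\[
\Big\|\sup_{\theta\in\mathcal U}\frac{|g^\top w|}{|w|}\Big\|_s\le L_1\sqrt s,\qquad L_1:=2e^3.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P(\alpha,\beta)$ be the space of polynomials in $(\theta,y)\in\R^D\times\R^M$ of degree at most $\alpha$ in $\theta$ and at most $\beta$ in $y$. Restrict the elements of $\mathcal P(rs,s)$ to the graph $\{(\theta,A^{-1}a):\theta\in\mathcal U\}$. Choose $p_1,\dots,p_J\in\mathcal P(rs,s)$ whose restrictions form a basis of the resulting space.

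Put $z=A(\theta)y-a(\theta)$. Then $(\theta,z)$ are smooth coordinates on $\mathcal U\times\R^M$, in which the graph is $\{z=0\}$. We claim that the products $p_jz^\gamma$, for multi-indices with $|\gamma|\le M$, are linearly independent. Suppose that $\sum_\gamma P_\gamma z^\gamma=0$ with $P_\gamma\in\mathrm{span}(p_j)$, and take a nonzero $P_\gamma$ with $|\gamma|$ minimal. The Taylor terms of lowest order in $z$ show that $P_\gamma$ vanishes on the graph. This contradicts the choice of the $p_j$.

These products lie in $\mathcal P(r(s+M),s+M)$, so
\[
J\binom{2M}{M}\le\binom{D+r(s+M)}{D}\binom{2M+s}{M}.
\]
We have $\binom{2M+s}{M}/\binom{2M}{M}\le(1+s/M)^M\le e^s$ and
\[
\binom{D+r(s+M)}{D}\le\big[er(1+M/D)(1+s/D)\big]^D\le e^{2s}.
\]
Hence $J\le e^{3s}$.

For $x\in\R^N$, the function $(x^\top w)^s$ is the restriction of an element of $\mathcal P(rs,s)$. The bounded functions $(x^\top w/|w|)^s$ on $\{w\neq0\}$ therefore span a space of dimension $J'\le J$. Take a basis $(f_i)$ of this space, and points $\theta_1,\dots,\theta_{J'}$ at which $|\det(f_i(\theta_j))|$ is at least half its supremum. By Cramer's rule, $\sup|f|\le2\sum_j|f(\theta_j)|$ for all $f$ in the space. Taking $x=g$ gives
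\[
\E\sup_\theta\big(|g^\top w|/|w|\big)^s\le2J\,\E|g_1|^s\le2e^{3s}s^{s/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{sketch}
Let $(B,b)$ be a real polynomial map of degree at most $r$ on $\R^D$, with $B$ symmetric. Put
\[
F=B(I+B^2)^{-1/2},\qquad G=B(I+iB)^{-1},\qquad w=(I+iB)^{-1}b.
\]
Let $\epsilon\in(0,1)$ and $k\ge L(\epsilon)D\log(2r)$. With probability at least $1-Le^{-c(\epsilon)k}$, every $\theta$ with $\|F\|_F^2\le k$ satisfies
\[
|g^\top Gg-\tr G|\le\epsilon k\quad\text{and}\quad|g^\top w|\le\epsilon\sqrt k\,|w|.
\]
\end{lemma}

\begin{proof}
Put $\kappa=\epsilon/(12e)$, $M=\lceil L_2k/\kappa^2\rceil$ and $s=\lfloor\kappa^2k/(8L_1)^2\rfloor$, where $L_2\ge32$ is a large universal constant. If $L(\epsilon)$ is large enough, then $k\ge1$ and
\begin{equation}\label{s}
s\ge D\log[2er(1+M/D)].
\end{equation}
Indeed, $s/D$ grows linearly in $k/D$, and $\log(1+M/D)$ only logarithmically. With suprema over $\{\theta:\|F\|_F^2\le k\}$, define
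\[
U=\sup|Fg|,\qquad Y=\sup\frac{|g^\top w|}{|w|},\qquad Z=\sup|g^\top Gg-\tr G|.
\]
The number $u=\|U\|_s$ is finite, since $\|F\|\le1$.

\emph{Step 1: a small linear system.} Let $\Omega$ be an $N\times M$ matrix with independent $\cN(0,1/M)$ entries, independent of $g$. Set
\[
\widetilde w=(I-iB)(I+B\Omega\Omega^\top B)^{-1}b,\qquad\widetilde Y=\sup_{\theta\in\R^D}\frac{|g^\top\widetilde w|}{|\widetilde w|}.
\]
We have $\widetilde w=(I-iB)(b-B\Omega y)$, where $y$ solves the invertible system
\[
(I_M+\Omega^\top B^2\Omega)y=\Omega^\top Bb.
\]
Given $\Omega$, Lemma \ref{alg} applies with degree $2r$ to the real and imaginary parts of $\widetilde w$. By (\ref{s}), $\|\widetilde Y\|_s\le2L_1\sqrt s$.

\emph{Step 2: comparison at one parameter.} Fix $g$, and fix $\theta$ with $\|F\|_F^2\le k$. Put
\[
\Gamma=(I+B^2)^{1/2},\qquad O=(I-iB)\Gamma^{-1},\qquad E=F(\Omega\Omega^\top-I)F.
\]
The matrix $O$ is unitary, equals its transpose, and commutes with $F$. Since $I+B\Omega\Omega^\top B=\Gamma(I+E)\Gamma$,
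\[
w=O\Gamma^{-1}b,\qquad\widetilde w=O(I+E)^{-1}\Gamma^{-1}b.
\]
On the event $\|E\|\le1/2$, it follows that
\[
|\widetilde w|\le2|w|,\qquad|g^\top(w-\widetilde w)|\le2|EOg|\,|w|.
\]
By (\ref{cov}) with $\Sigma=F^2$, this event has probability at least $3/4$ when $L_2$ is large. For any fixed complex vector $x$, the Gaussian fourth moment formula gives
\[
\E_\Omega|Ex|^2=\frac{\|F\|_F^2|Fx|^2+|F^2x|^2}{M}\le\frac{2k}{M}|Fx|^2.
\]
Take $x=Og$. By Markov's inequality, $2|EOg|\le\kappa|Fg|$ with probability at least $3/4$. Thus, with probability at least $1/2$ with respect to $\Omega$,
\[
|g^\top w|/|w|\le2\widetilde Y+\kappa U.
\]
Consequently $(|g^\top w|/|w|-\kappa U)_+^s\le2\,\E_\Omega(2\widetilde Y)^s$. The right-hand side does not depend on $\theta$. Taking the supremum over $\theta$ and integrating over $g$, we get
\begin{equation}\label{Y}
\|Y\|_s\le8L_1\sqrt s+\kappa u\le\kappa(\sqrt k+u).
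\end{equation}

\emph{Step 3: bounding $u$.} Inequality (\ref{Y}) holds for every polynomial $b$ of degree at most $r$, and $u$ does not depend on $b$. Apply it conditionally on $g'$ with $b=Bg'$. Then $w=Gg'$ and $|w|=|Fg'|$, so (\ref{dec}) yields
\[
\|Z\|_s\le2\kappa(\sqrt k+u)u.
\]
The imaginary part of $G$ is $-F^2$. Hence $U^2\le k+Z$, and
\[
u^2\le k+2\kappa(\sqrt k+u)u\le(1+\kappa)k+3\kappa u^2.
\]
Thus $u\le2\sqrt k$, $\|Y\|_s\le3\kappa\sqrt k$ and $\|Z\|_s\le12\kappa k$. By Markov's inequality, each of the events $Z>\epsilon k$ and $Y>\epsilon\sqrt k$ has probability at most $e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
It is enough to prove the following for every $\eta\in(0,1)$. If $k\ge L(\eta)\cD$, then with probability at least $1-L(\eta)e^{-c(\eta)k}$,
\begin{equation}\label{level}
|g^\top Rg-\tr R|\le7\eta k,\quad|g^\top v|\le7\eta\sqrt k\,|v|\qquad\text{whenever }\|R\|_F^2\le k.
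\end{equation}
Indeed, apply this with $k=2^jk_0$ for $j\ge0$, where $k_0$ is a large multiple of $\cD+t$. The failure probabilities sum to at most $e^{-t}$. Each member of the family is covered by a level $k\le k_0+2\|R\|_F^2$. The theorem follows from $2\sqrt k|v|\le k+|v|^2$, after rescaling $\eta$.

\emph{Case (a).} We approximate the real resolvent by complex ones. Write
\[
\frac1{1+\lambda}=\frac{1+\lambda\chi(\lambda)}{1+\lambda^2},\qquad\chi(\lambda)=\frac{\lambda-1}{\lambda+1},
\]
and extend $\chi$ continuously from $[-3/4,\infty]$ to the circle $\R\cup\{\infty\}$. The functions $(1+i\tau\lambda)^{-1}$, $\tau\in\R\setminus\{\pm1\}$, span a dense subspace of the continuous functions on this circle. Indeed, their closed span is an algebra, by partial fractions and continuity in $\tau\ne0$, and the Stone--Weierstrass theorem applies.

Replace $\chi$ by an element of the span at uniform distance at most $\eta$, and expand in partial fractions. We obtain
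\[
\frac1{1+\lambda}=\sum_j\frac{c_j}{1+i\tau_j\lambda}+\frac{\lambda\,\psi(\lambda)}{1+\lambda^2},\qquad|\psi(\lambda)|\le\eta,\quad\lambda\ge-\tfrac34.
\]
The sum is finite, and the numbers $c_j\in\mathbb C$ and $\tau_j\in\R\setminus\{0\}$ depend only on $\eta$. With $F$ and $\Gamma$ as above,
\begin{align*}
R&=\sum_jc_jB(I+i\tau_jB)^{-1}+F\psi(B)F,\\
v&=\sum_jc_j(I+i\tau_jB)^{-1}b+F\psi(B)\Gamma^{-1}b.
\end{align*}
Since $(1+\lambda)^2\le2(1+\lambda^2)$, we have $\|F\|_F^2\le2\|R\|_F^2\le2k$ and $|\Gamma^{-1}b|\le\sqrt2|v|$. Replacing $B$ by $\tau_jB$ multiplies $\|F\|_F^2$ by at most $\max(1,\tau_j^2)$. Moreover,
\[
|(I+i\tau_jB)^{-1}b|\le\sqrt2\max(1,|\tau_j|^{-1})|v|.
\]
Apply Lemma \ref{sketch} to each family $(\tau_jB,b)$ at level $2k\max(1,\tau_j^2)$, with $\epsilon$ small in terms of $\eta$. The two sums then contribute at most $\eta k$ and $\eta\sqrt k|v|$ to (\ref{level}). Applied to $(B,b)$ at level $2k$, the lemma gives $|Fg|^2\le4k$. The two remainders therefore contribute at most
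\[
\eta(|Fg|^2+\|F\|_F^2)\le6\eta k\quad\text{and}\quad\eta|Fg|\,|\Gamma^{-1}b|\le3\eta\sqrt k|v|.
\]
This proves (\ref{level}).

\emph{Case (b).} Here $I+B=(I+3V+3AK_Z^{-1}A^\top)/4$. For $z\in\R^N$, the vector $x=(I+B)^{-1}z$ is determined by the invertible system
\[
(I+3V)x+3Ay=4z,\qquad K_Zy-A^\top x=0.
\]
Replacing the right-hand sides by $4\nu$ and $-\frac43b_Z$ gives $x=v$. Two successive copies of the system give $(I+B)^{-2}z$. Hence Lemma \ref{alg} applies to $v$, $Rz$ and $R^2z$, with $M\le2(N+H)$ and any integer $s\ge3\cD$.

With suprema over $\|R\|_F^2\le k$, put $u=\|\sup|Rg|\|_s$ and $Z_j=\sup|g^\top R^jg-\tr R^j|$ for $j=1,2$. Since $\|R\|\le3$, inequality (\ref{dec}) gives $\|Z_j\|_s\le6L_1\sqrt s\,u$. In particular,
\[
u^2\le k+\|Z_2\|_s\le k+6L_1\sqrt s\,u.
\]
Take $s=\lfloor\eta^2k/(12eL_1)^2\rfloor$, which is at least $3\cD$ for $L(\eta)$ large. Then $u\le2\sqrt k$ and $\|Z_1\|_s\le\eta k/e$. Markov's inequality, applied to $Z_1$ and to $\sup|g^\top v|/|v|$, proves (\ref{level}).
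\end{proof}

\subsection{Proof of Theorem \ref{oracle}}

The quantities $T$, $h$, $l$, $\cW$ and the complexities are invariant under invertible affine maps of $X$. We may thus assume that $P_*=\cN(0,I)$ and $X=g$. For $Q=\cN(\mu,K^{-1})$, write $h=h(P_*,Q)$, $l=l(P_*,Q)$ and
\[
J=(K-I)(K+I)^{-1},\quad C=4(K-I)(K+3I)^{-1},\quad v=4(K+3I)^{-1}K\mu.
\]
Then $h^2=\|J\|_F^2+\mu^\top K(K+I)^{-1}\mu$.

\emph{Step 1: the random term.} In the notation of Theorem \ref{chaos}, the pair $(B,b)=(\frac14(K-I),K\mu)$ gives this vector $v$ and $C=4R$. The pair $(B,b)=(\frac34(K^{-1}-I),\mu)$ gives the same $v$ and $C=-\frac43R$. Each model is covered by one of these two representations. In both cases $\|R\|_F^2+|v|^2\le16h^2$, because $\|C\|_F\le4\|J\|_F$ and $|v|^2\le16\mu^\top K(K+I)^{-1}\mu$.

Apply Theorem \ref{chaos} to each model, with $\eta=1/384$ and $t+\Delta_m$ in place of $t$. Take a union bound and integrate over $t$. For a universal $L_0\geq1$, we obtain a random variable $\zeta\ge0$ with $\E\zeta\le L_0$ such that
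\begin{equation}\label{random}
\tr C-g^\top Cg+2g^\top v\le\tfrac16h^2+\pen(m')+\zeta\qquad\text{for all }m'\text{ and }Q\in S_{m'}.
\end{equation}

\emph{Step 2: the quadratic form of $Q$.} Let $\delta=K(g-\mu)-g$. Expanding in an eigenbasis of $K$ gives the identity
\[
|g-\mu|_K^2-|g|^2=g^\top Cg-2g^\top v+3\mu^\top K(K+3I)^{-1}\mu+\delta^\top(K+3I)^{-1}\delta.
\]
We have $3(K+3I)^{-1}\succeq(K+I)^{-1}$. If $\lambda_i$ are the eigenvalues of $K$, then
\[
\tr C-2\tr J=\sum_i\frac{2(\lambda_i-1)^2}{(\lambda_i+1)(\lambda_i+3)}\ge\tfrac23\|J\|_F^2.
\]
Together with (\ref{random}), this yields
\begin{equation}\label{Q}
|g-\mu|_K^2-|g|^2\ge2\tr J+\tfrac12h^2+\tfrac13l-\pen(m')-\zeta.
\end{equation}

\emph{Step 3: the reference law.} Fix $m$ and $P=\cN(\mu_0,K_0^{-1})\in S_m$. Put $E=K_0^{1/2}-I$ and $\cW=\cW(P_*,P)$, so that $\cW^2=\|E\|_F^2+|\mu_0|_{K_0}^2$. The variable
\[
\xi:=|g-\mu_0|_{K_0}^2-|g|^2-2\tr E
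\]
has mean $\cW^2$. Let $Y=(I+K)^{-1}$. Expanding
\[
\big\|(K_0+K)^{-1/2}K_0^{1/2}-(K_0+K)^{1/2}Y\big\|_F^2\ge0
\]
and using $K_0=I+2E+E^2$, we get
\[
\tr[K_0(K_0+K)^{-1}]\ge\tr Y+2\tr[E(Y-Y^2)]-\tr[E^2Y^2].
\]
Now $I-2Y=J$, $4(Y-Y^2)=I-J^2$ and $\|Y\|\le1$. Therefore
\[
2N-4\tr[K_0(K_0+K)^{-1}]\le2\tr J-2\tr E+2\tr[EJ^2]+4\cW^2.
\]
Since $\|J\|\le1$, we have $2\tr[EJ^2]\le2\cW h\le h^2/6+6\cW^2$. Put $\Xi=\xi+10\cW^2+\zeta$. Combining these bounds with (\ref{Q}) gives, for all $m'$ and $Q\in S_{m'}$,
\begin{equation}\label{key}
T(P,Q)\le\Xi+\pen(m')-\tfrac13\big[h^2(P_*,Q)+l(P_*,Q)\big].
\end{equation}

\emph{Step 4: conclusion.} By (\ref{key}), $\Upsilon(P,m)\le\Xi+\pen(m)$. By antisymmetry and (\ref{key}) with $Q=\widehat P$,
\begin{align*}
\Upsilon(\widehat P,\widehat m)&\ge-T(P,\widehat P)-\pen(m)+\pen(\widehat m)\\
&\ge\tfrac13\big[h^2(P_*,\widehat P)+l(P_*,\widehat P)\big]-\Xi-\pen(m).
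\end{align*}
The definition of the estimator now gives
\[
h^2(P_*,\widehat P)+l(P_*,\widehat P)\le6\Xi+6\pen(m)+3.
\]
Since $\E\Xi\le11\cW^2+L_0$, it remains to take expectations and to minimize over $(P,m)$.\qed

\subsection{Proofs of the properties of the loss}

\begin{proof}[Proof of Proposition \ref{loss}]
(i) In suitable affine coordinates, $P=\bigotimes_i\cN(0,1)$ and $Q=\bigotimes_i\cN(\mu_i,1/\lambda_i)$. Then $h^2=\sum_ih_i^2$, where $h_i^2$ is the loss in coordinate $i$. The symmetrized divergence in this coordinate equals $(1+\lambda_i)^2h_i^2/(2\lambda_i)$. Discard the coordinates with $\lambda_i\notin[1/2,2]$, each of which has $h_i^2>1/9$. On the others the divergence is at most $9h_i^2/4$. If $h\le1/3$, nothing is discarded and Pinsker's inequality gives the total variation bound. Otherwise that bound is trivial.

(ii) The covariance part of $h^2$ is the square of
\[
h_0(K,K')=\|(K+K')^{-1/2}(K-K')(K+K')^{-1/2}\|_F.
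\]
This quantity does not increase when $\rho I$ is added to both matrices. It is unchanged when both are inverted, or multiplied by the same scalar. So the matrices $Y_P=\rho(K_P+\rho I)^{-1}$ and $Y_Q=\rho(K_Q+\rho I)^{-1}$ satisfy
\[
\|Y_P-Y_Q\|_F\le\|Y_P+Y_Q\|\,h\le2h.
\]
We have $K_P\wedge\rho=\phi(Y_P)$, where $\phi(y)=\rho\min(1/y-1,1)$ is $4\rho$-Lipschitz. Expanding in the two eigenbases shows that $\phi$ is also $4\rho$-Lipschitz on symmetric matrices in Frobenius norm. The same argument applies to covariances.
\end{proof}

\begin{proof}[Proof of Proposition \ref{impossible}]
(i) Let $\Sigma$ have eigenvalues $1$ and $\epsilon$, with uniformly random axes. The mixture law of $X$ is rotation invariant, with $|X|^2\sim g_1^2+\epsilon g_2^2$. As $g_1^2$ has a density, this law converges in total variation when $\epsilon\to0$. Thus $\log\det\Sigma_{\widehat P}$ remains tight, while $\log\det\Sigma\to-\infty$. Both divergences tend to infinity in probability.

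(ii) Take $\Sigma=\theta I+tuu^\top$, with $\theta\in\{1,2\}$ and $u$ uniform on the sphere. Then $h^2(\cN(0,\Sigma),\cN(0,\theta I))\le1$. For each $\theta$, the mixture law is rotation invariant, and $|X|^2/t$ converges in total variation to $g_1^2$ as $t\to\infty$. The two mixtures thus become indistinguishable. For large $t$ and one value of $\theta$, we then have $\|\Sigma_{\widehat P}\wedge2-\theta I\|_F\ge\sqrt N/2$ with probability at least $1/3$. Since $\|\Sigma\wedge2-\theta I\|_F\le1$, Proposition \ref{loss}(ii) gives the claim.
\end{proof}

\subsection{Proofs of the minimax results}

We use Assouad's lemma \cite[Chapter 2]{Tsy} in the following form. Suppose that the laws of the data are indexed by a hypercube of dimension $k$, and that neighbors have Kullback divergence at most $1$. Suppose that the squared Frobenius distances between the target matrices are at least $a$ times the Hamming distances. Then the minimax squared Frobenius risk is at least $cak$. If the targets are precision or covariance matrices bounded by $3I$, the same holds for $h^2$, by Proposition \ref{loss}(ii).

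\begin{proof}[Proof of Proposition \ref{sharp}]
By the above, the family $\cN(0,\mathrm{diag}(\tau))$, $\tau\in\{1,2\}^N$, has minimax risk at least $cN$. So does any sufficiently small perturbation of it.

(i) Let $j=\lfloor\log_2(r+1)\rfloor$. By Lagrange interpolation, a polynomial curve of degree at most $r$ passes through all points of $\{1,2\}^j$. Using one such curve in each of $D$ diagonal blocks, we obtain a polynomial model that contains the above family with $N=jD$.

(ii) We describe one block, with $j$ observed variables and a parameter $\theta$ in the open unit disc. Choose distinct unit vectors $e_\tau\in\R^2$ indexed by $\tau\in\{1,2\}^j$. Let $Z_{a,\tau}$, for $1\le a\le j$, be independent centered variables with precisions $(1-\theta^\top e_\tau)/\tau_a$. Observe $X_a=\sum_\tau Z_{a,\tau}$. These variables are independent. At $\theta=(1-\epsilon)e_\tau$, we have $\epsilon\,\mathrm{Var}(X_a)\to\tau_a$ as $\epsilon\to0$.

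Take $D/2$ independent blocks. Up to a common scale factor, the model contains arbitrarily small perturbations of the above family with $N=jD/2$. Finally, $\cD(S)=D\log[2+j(1+2^j)]\le LN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{adapt}]
If the spectral density is $1/q$, then the variables $\sum_bq_{a-b}X_b$ have covariance $\mathbf 1_{a=a'}$ with $X_{a'}$. For $a\in\Lambda$, they are thus independent of $X_\partial$ and have covariance matrix $(q_{a-b})_{a,b\in\Lambda}$. So the conditional law is $P_q^\partial$.

\emph{Upper bounds.} The bound in (i) is Corollary \ref{corwindow}. For (ii), let constants depend on $(\alpha,M,j,d)$ and take $k=\lceil N^{1/(2\alpha+d)}\rceil=o(p)$. Jackson's theorem gives an even trigonometric polynomial $t$, of degree at most $k$ in each variable, with $\|te^u-1\|_\infty\le Lk^{-\alpha}$. For large $p$, this is at most $1/2$, and $qt\in\mathcal Q_{m_{j+k}}$ with $j+k\le p$.

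Compare the covariance matrices on $\overline\Lambda$ for the densities $e^u/q$ and $1/(qt)$. Their relative eigenvalues are within $Lk^{-\alpha}$ of one, so the Kullback divergence is at most $LNk^{-2\alpha}$. By the chain rule, the same bound holds for $\E\KL(P_*^\partial,P_{qt}^\partial)$. Corollary \ref{corwindow} bounds the risk by $L(Nk^{-2\alpha}+k^d)\le LN^{d/(2\alpha+d)}$.

\emph{Lower bounds.} For $1\le k\le p+1$, consider the Fej\'er kernel
\[
\Phi(\omega)=k^{-d}\sum_{|b|_\infty<k}\ \prod_{\iota=1}^d(1-|b_\iota|/k)\,e^{ib\cdot\omega}.
\]
It is nonnegative, and its translates by $2\pi a/k$, $a\in(\Z/k\Z)^d$, sum to one. For a real array $x$, put $\phi_x=\sum_ax_a\Phi(\cdot-2\pi a/k)$. Then $\|\phi_x\|_\infty\le\max_a|x_a|$. Each residue class of $b$ modulo $k$ carries at most $2^d$ of the product weights, and they sum to one. Parseval's identity thus gives
\[
(2k)^{-d}|x|^2\le\|\phi_x\|_{L^2}^2\le k^{-d}|x|^2.
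\]
Let $q^x=1+(\gamma k^d/N)^{1/2}\phi_x$, where $\gamma\le1/4$ and $x_a=x_{-a}\in\{\pm1\}$. There are at least $k^d/2$ free signs. Moreover $q^x\in\mathcal Q_{m_{k-1}}$ and $1/2\le q^x\le3/2$.

Every lag $b$ with $|b|_\infty\le p$ occurs at least $2^{-d}N$ times in $\Lambda$. The conditional precision matrices therefore satisfy
\[
\|K_x-K_{x'}\|_F^2\ge4^{-d}\gamma|x-x'|^2.
\]
The covariance matrices on $\overline\Lambda$ have their spectra in $[2/3,2]$. If $x$ and $x'$ differ by one free sign, the divergence between the laws of the data is thus at most
\[
L|\overline\Lambda|\,\|1/q^x-1/q^{x'}\|_{L^2}^2\le L(d)\gamma.
\]
For small $\gamma$, Assouad's lemma gives the lower bound $c(d)\gamma k^d$. Taking $k=j+1$ proves (i).

For (ii), take $k=\lceil N^{1/(2\alpha+d)}\rceil$. Bernstein's inequality gives $\|\phi_x\|_{C^\alpha}\le Lk^\alpha$, so $\|q^x-1\|_{C^\alpha}\le L\sqrt\gamma$. If $\gamma$ is small enough, then $\|\log q^x\|_{C^\alpha}\le M$. The fields with densities $1/q^x$ then belong to $\mathcal G_j(\alpha,M)$, which completes the proof.
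\end{proof}

\end{document}
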